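# A complete set of obstructions to metrisability of three-dimensional projective structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the local metrisability problem for three-dimensional projective structures, in any signature and with no genericity assumption. Three explicit tensors, of differential orders one, two and three, together with a non-degeneracy condition, decide whether a metric exists. The criterion applies at every point of a real-analytic structure. For a smooth structure it applies except at certain zeros of infinite order, where we show that it can fail. We prove that order three is sharp. We also show that a three-dimensional Weyl connection is projectively metrisable if and only if it is closed, answering a question of Dunajski and Eastwood.

## 1. Previous results

A projective structure $[\nabla]$ is a class of torsion-free connections with the same unparametrised geodesics. It is *metrisable* if it contains the Levi-Civita connection of a metric, of any signature. All questions in this paper are local.

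Metrisability is governed by a linear system of finite type [Mi, EM]. In any dimension one can therefore test a given structure by repeatedly differentiating integrability conditions [N]. The problem is to find a closed list of invariants that decides the question. For surfaces this was done in [BDE]. In dimension three the best results are the following.

* Dunajski and Eastwood [DE, Theorems 1.1–1.4] found necessary conditions that are algebraic in the projective Weyl tensor, including a quadratic one, $Q=0$. They showed that these conditions are not sufficient.
* Eastwood [E] recognised $Q=0$ as the Plücker relations. Thus $Q=0$ implies the other conditions of [DE], and a non-zero Weyl tensor with $Q=0$ determines a pencil of conics. He then solved the problem for *generic* structures.

Eastwood's test requires a non-zero Weyl tensor and a normal form for the pencil, which he obtains when the pencil has three distinct singular members. It also requires one of two auxiliary functions to be non-zero [E, Corollary 1]. This last hypothesis excludes, for example, every structure that admits two non-homothetic metrics. The test ends with a closedness condition [E, Theorem 5; cf. MT] involving four derivatives of the connection.

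We remove all these hypotheses, replace the test by polynomial tensor equations, and determine the exact differential order of the problem. We use Eastwood's pencil throughout. The idea of differentiating the Jacobi operator along geodesics to obtain necessary conditions comes from Douglas's work on the inverse problem of the calculus of variations [D].

## 2. New results

### Notation

Let $M$ be a smooth 3-manifold with tangent bundle $T$. Fix a connection $\nabla$ in the projective class that preserves a volume form $\epsilon_{abc}$. As in [DE], the projective Weyl tensor $W$ is encoded by
$$V^{ab}{}_c=\epsilon^{dea}W_{de}{}^b{}_c=\epsilon^{de(a}R_{de}{}^{b)}{}_c ,$$
which is symmetric in $ab$ and trace-free.

We regard elements of $S^kT$ as polynomials in $p\in T^*$. In particular, vectors $v,\mu$ have a product $v\mu\in S^2T$, and $S^2T/vT=S^2(T/v)$. Following [E], we also regard $V$ as a section of $\Lambda^2(S^2T)$, through the isomorphism
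$$\rho\wedge\sigma\longmapsto\epsilon_{cde}\,\rho^{d(a}\sigma^{b)e}.$$

For $v\in T$ and $\tau\in S^2T$ put
$$(\epsilon_v)_{bc}=v^a\epsilon_{abc},\qquad V_k(v)^{rs}=v^{a_1}\cdots v^{a_k}v^c\,\nabla_{a_1}\cdots\nabla_{a_k}V^{rs}{}_c,$$
$$U_k(v)=\epsilon_vV_k(v)\epsilon_v\in S^2T^*,\qquad U_k(v;\tau)=U_k(v)_{ab}\tau^{ab}.$$
These tensors have a simple meaning. The $k$-th Jacobi operator
$$J_k(v)=(\nabla_v^kW)(\cdot,v)v=\tfrac12V_k(v)\epsilon_v$$
acts on $T/v$. For a metric $g$ and non-null $v$, the equation $U_k(v;g^{-1})=0$ says that $J_k(v)$ is self-adjoint on $T/v\cong v^\perp$.

Define $N(v)\in S^2T$ by
$$N(v)^{bc}=-2\,U_1(v)_{ad}\,V^{a(b}{}_e\,\epsilon^{c)de}.$$
Expanding the product of two $\epsilon$'s shows that this is the interior product of $U_1(v)$ with the bivector $V$:
$$V=\rho\wedge\sigma\quad\Longrightarrow\quad N(v)=U_1(v;\rho)\,\sigma-U_1(v;\sigma)\,\rho. \tag{1}$$
The three obstructions are
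$$(Q_1)_{ab}{}^c=\epsilon_{pq(a}V^{pr}{}_{b)}V^{qc}{}_r,\qquad Q_2(v,w)=U_1\big(w;N(v)\big),\qquad Q_3(v,w)=U_2\big(w;N(v)\big).$$
Here $Q_1=Q$ is the tensor of [DE]. The tensors $Q_2$ and $Q_3$ are new, and $Q_k$ involves $k$ derivatives of the connection.

Call a point $o$ *regular* if each of $V$ and $N$ either is non-zero at $o$ or vanishes near $o$. Regular points form an open dense set.

Say that $o$ has *finite type* if each of $V$ and $N$ either has non-zero Taylor series at $o$ or vanishes near $o$. Regular points have finite type. So does every point if $\nabla$ is real-analytic.

For a tensor field $\Theta$, let $\operatorname{in}_o\Theta$ be the lowest non-zero term of its Taylor series at $o$, or $0$ if there is none. It is a homogeneous polynomial in $u\in T_o$ with values in the tensors at $o$.

### Statements

**Theorem 1.** *Let $o$ be a point of finite type, and let $\sigma_0\in S^2T_o$ be non-degenerate. There is a metric $g$ near $o$ with projective structure $[\nabla]$ and $g^{-1}(o)=\sigma_0$ if and only if*

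1. *$Q_1=Q_2=Q_3=0$ near $o$, and*
2. *$(\operatorname{in}_oV)\wedge\sigma_0=0$ and $(\operatorname{in}_oN)\wedge\sigma_0=0$, the products being taken in $\Lambda^\bullet(S^2T_o)$.*

*In that case the degree of mobility at $o$, that is, the dimension of the space of germs of solutions of equation (2) below, is*

* *$10$ if $V$ vanishes near $o$;*
* *$2$ if $N$ vanishes near $o$ but $V$ does not;*
* *$1$ otherwise.*

*Wherever $N(v)\neq0$, the tensor $g^{-1}$ is proportional to $N(v)$.*

At regular points the criterion becomes pointwise linear algebra. Put
$$K_q=\{\sigma\in S^2T_q:\ U_0(v;\sigma)=U_1(v;\sigma)=U_2(v;\sigma)=0\text{ for all }v\in T_q\}.$$
This is the kernel of a $46\times6$ matrix whose entries are linear in $V$, $\nabla V$ and $\nabla^2V$.

**Theorem 2.** *A projective structure is metrisable near a regular point $o$ if and only if $K_q$ contains a non-degenerate form for every $q$ near $o$. The possible values of $g^{-1}(o)$ are then exactly the non-degenerate elements of $K_o$.*

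No smoothness or constant rank assumption on $K_q$ is needed. In particular, a structure whose 3-jet at each point is the 3-jet of a metrisable structure is itself metrisable near every regular point. The next theorem shows that neither the order three nor the finite type hypothesis can be improved.

**Theorem 3.**

*(a) There is a real-analytic projective structure that is metrisable on no open set, although its 2-jet at every point comes from a Riemannian metric. It has $Q_1=Q_2=0$, and $Q_3$ vanishes nowhere.*

*(b) There is a smooth projective structure that is not metrisable near some point, although its infinite jet at every point comes from a Riemannian metric.*

Dunajski and Eastwood asked which Weyl metrisable structures are metrisable [DE, §2.5]. They settled the Einstein–Weyl case [DE, §2.6]; see also [Ma] for projectively flat Weyl connections. We give the general answer.

**Theorem 4.** *Let $D$ be a torsion-free connection on a 3-manifold with $Dg=\omega\otimes g$, where $g$ has any signature. The following are equivalent: $[D]$ is locally metrisable; $Q_1=0$; $d\omega=0$.*

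### Invariance

Along a geodesic $\gamma$, the tensor $U_k(\dot\gamma)$ is the $k$-th covariant derivative of the section $U_0(\dot\gamma)$ of $S^2(T/\dot\gamma)^*$. Another choice of $(\nabla,\epsilon)$ rescales this section, reparametrises $\gamma$, and changes the connection on $T/\dot\gamma$ by a scalar. So $U_k(v)$ changes by a non-zero factor and by adding multiples of the $U_j(v)$ with $j<k$.

Hence $K_q$ is projectively invariant. Up to scale, $N$ and $Q_2$ are invariant when $Q_1=0$, and $Q_3$ is invariant when $Q_1=Q_2=0$; this follows from (1), (F3) and (3). Choosing $\epsilon$ to be a coordinate volume form shows that $K_q$ depends only on the 3-jet of $[\nabla]$ at $q$.

## 3. Preliminaries

We use four known facts.

**(F1)** [EM, §2; DE, §2.1] Metrics with projective structure $[\nabla]$ correspond, by $g^{-1}=|\det\sigma|\,\sigma$, to the non-degenerate solutions $\sigma\in\Gamma(S^2T)$ of the equation
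$$\nabla_v\sigma=v\mu\quad\text{for all }v,\text{ for some vector field }\mu. \tag{2}$$

**(F2)** [EM, Theorem 3.1] Solutions of (2) correspond to parallel sections $(\sigma,\mu,\kappa)$ of a linear connection on $\mathcal E=S^2T\oplus T\oplus\mathbb R$. The equations for a parallel section have the form
$$\nabla_v\sigma=v\mu,\qquad \nabla_v\mu=2\kappa v+(\text{linear in }\sigma),\qquad \nabla_v\kappa=(\text{linear in }\sigma,\mu).$$
For the flat connection on a vector space, the solutions are the polynomials $u\mapsto\sigma+u\mu+\kappa u^2$ with constant $\sigma,\mu,\kappa$.

**(F3)** [E, Lemma 3] $Q_1=0$ at a point if and only if $V=\rho\wedge\sigma$ there for some $\rho,\sigma$.

**(F4)** [DE, Lemma 2.5] If $\sigma$ is a non-degenerate solution of (2), then $V=\rho\wedge\sigma$. Here $\rho$ is a non-zero multiple of the Ricci tensor of the corresponding metric, with its indices raised.

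When $V=\rho\wedge\sigma\ne0$, we call $\Pi=\operatorname{span}(\rho,\sigma)$ the *pencil* of $V$. It is *non-singular* if it contains a non-degenerate form.

### Algebra

For $\rho,\sigma,\tau\in S^2T$ put
$$\Delta_v(\rho,\sigma,\tau)=\operatorname{tr}(\epsilon_v\rho\,\epsilon_v\sigma\,\epsilon_v\tau).$$
For $v\neq0$, the form $\epsilon_v$ is an area form on $T/v$, and it identifies $S^2(T/v)$ with $\mathfrak{sl}_2$. On $\mathfrak{sl}_2$ the form $\operatorname{tr}(XYZ)$ is alternating and non-zero. Thus $\Delta_v$ is the pull-back of a volume form on the three-dimensional space $S^2(T/v)$.

If $V=\rho\wedge\sigma$, then
$$V_0(v)=\tfrac12(\rho\epsilon_v\sigma-\sigma\epsilon_v\rho),\qquad U_0(v;\tau)=\Delta_v(\rho,\sigma,\tau). \tag{3}$$

**Lemma 5.** *Work in a single tangent space. In (a)–(c), let $\rho,\sigma\in S^2T$ be linearly independent, with span $\Pi$.*

*(a) Suppose that $\alpha,\beta\in T^*$ and $\mu\in T$ satisfy $\alpha(v)\rho+\beta(v)\sigma+v\mu=0$ for all $v$. Then $\alpha=\beta=0$ and $\mu=0$.*

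*(b) Let $\Pi$ be non-singular, and let $b:T\to S^2T$ be linear with $\Delta_v(\rho,\sigma,b(v))=0$ for all $v$. Then there are $\alpha,\beta\in T^*$ and $\mu\in T$ such that*
$$b(v)=\alpha(v)\rho+\beta(v)\sigma+v\mu .$$

*(c) If $\Pi$ is non-singular and $\Delta_v(\rho,\sigma,\tau)=0$ for all $v$, then $\tau\in\Pi$.*

*(d) Let $V\in\Lambda^2(S^2T)$ be arbitrary. If $\sigma$ is non-degenerate and $U_0(v;\sigma)=0$ for all $v$, then $V=\rho\wedge\sigma$ for some $\rho$.*

*Proof.* (a) This is [E, Lemma 1]. A non-zero $v\in\ker\alpha\cap\ker\beta$ gives $\mu=0$, and the rest follows.

(b) Complexify. Let $Z\subset\mathbb C^3$ consist of $0$ and those $v$ that divide a non-zero member of $\Pi$. Such a member is degenerate, and $\Pi$ has at most three degenerate members up to scale. So $Z$ is a finite union of lines and has codimension two.

For $v\notin Z$, the forms $\rho,\sigma$ are independent modulo $vT$. The hypothesis therefore gives unique $\alpha(v),\beta(v)\in\mathbb C$ and $\mu(v)\in\mathbb C^3$ with
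$$b(v)=\alpha(v)\rho+\beta(v)\sigma+v\mu(v).$$
By Cramer's rule these are holomorphic off $Z$. They are homogeneous of degrees $1,1,0$. Holomorphic functions extend across analytic sets of codimension two, so $\alpha,\beta$ are linear and $\mu$ is constant. Now take real parts.

(c) Repeat this argument with $\tau$ in place of $b(v)$. The degrees are now $0,0,-1$, so $\alpha,\beta$ are constant and $\mu=0$.

(d) After complexifying and rescaling, take $\sigma$ to be the identity matrix in a unimodular basis. The map $V\mapsto U_0(\cdot\,;\sigma)$ is $SO(3)$-equivariant. Its target is the space of cubics in $v$, which is the sum of two irreducible modules: the harmonic cubics, of dimension 7, and the multiples of $v\cdot v$, of dimension 3.

Since $\epsilon_v^2=vv^t-(v\cdot v)I$, the image of $\xi^2\wedge\eta^2$ is
$$\det(v,\xi,\eta)\big((v\cdot\xi)(v\cdot\eta)-(v\cdot v)(\xi\cdot\eta)\big).$$
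For $(\xi,\eta)=(e_1,e_2)$ this is the harmonic cubic $v_1v_2v_3$. For $(e_1,e_1+e_2)$ it is $v_3(v_1v_2-v_2^2-v_3^2)$, which is not harmonic. So the map is onto, and its kernel has dimension $15-10=5$. By (3) the kernel contains the five-dimensional space $S^2T\wedge\sigma$, so the two spaces are equal. ∎

By (a), the coefficients in (b) are unique and depend smoothly on smooth data. Part (b) treats all non-singular pencils at once, which is why no normal forms are needed.

### Two differential identities

Since $\epsilon_vv=0$, we always have
$$U_k(v;v\mu)=0. \tag{4}$$
Suppose that a field $\tau$ satisfies $U_k(v;\tau)=0$ for all $v$ over an open set. Differentiating along the geodesic with initial velocity $v$ gives
$$U_{k+1}(v;\tau)+U_k(v;\nabla_v\tau)=0. \tag{5}$$

For the second identity, define the cubic $C(\tau)=V^{ab}{}_c\tau^{cd}p_ap_bp_d\in S^3T$. Then
$$V=\rho\wedge\sigma\quad\Longrightarrow\quad C(\tau)=\det(\tau p,\rho p,\sigma p). \tag{6}$$

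**Lemma 6.** *Suppose that sections $\sigma_1,\dots,\sigma_r$ of $S^2T$ satisfy*
$$\nabla_v\sigma_i=\sum_jA_{ij}(v)\sigma_j+v\mu_i$$
*for a matrix $A$ of 1-forms. Let $F^a=\epsilon^{dea}(\nabla_dA_e-A_dA_e)$ be the matrix of vector fields dual to $dA-A\wedge A$.*

*(a) We have $C(\sigma_i)=\sum_jF_{ij}\sigma_j$.*

*(b) Suppose also that $r\le2$, that $Q_1=0$ and $V\ne0$, and that the $\sigma_i$ are pointwise independent sections of $\Pi$ with $\sigma_1$ non-degenerate. Then the bundle they span is locally framed by solutions of (2).*

*Proof.* (a) As polynomials in $p$, we have $\nabla_e\sigma_i=\sum_j(A_e)_{ij}\sigma_j+p_e\mu_i$. Apply $\epsilon^{dea}p_a\nabla_d$ and substitute this equation once more. By the Ricci identity, the left side becomes
$$\epsilon^{dea}R_{de}{}^b{}_f\,\sigma_i^{fc}\,p_ap_bp_c=C(\sigma_i).$$
On the right, each term containing some $\mu_j$ has a factor $p_d$ or $p_e$, so it is killed by $\epsilon^{dea}p_a$. What remains is $\sum_jF_{ij}\sigma_j$.

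(b) By (6) we have $C(\sigma_i)=0$, so $\sum_jF_{ij}\sigma_j=0$. If $r=1$, this gives $F=0$.

If $r=2$, note that $\sigma_1$ is an irreducible polynomial that does not divide $\sigma_2$. So $\sigma_1$ divides the linear form $F_{i2}$. Hence $F_{i2}=0$, and then $F_{i1}=0$.

In both cases $dA=A\wedge A$. By the Frobenius theorem, the system $dc_j+\sum_ic_iA_{ij}=0$ is locally solvable with arbitrary initial values. For each of its solutions, $\sum_ic_i\sigma_i$ solves (2). ∎

## 4. Proofs of Theorems 1 and 2

### Necessity

Let $\sigma$ be a non-degenerate solution of (2). By (F4), $V=\rho\wedge\sigma$, so $Q_1=0$ and $U_0(v;\sigma)=0$. Equations (2), (4) and (5) then give $U_k(v;\sigma)=0$ for all $k$, by induction. By (1),
$$N(v)=U_1(v;\rho)\,\sigma. \tag{7}$$
Hence $Q_2=Q_3=0$, and
$$V\wedge\sigma=0,\qquad N\wedge\sigma=0. \tag{8}$$
Taking lowest Taylor terms in (8) gives condition 2. This proves necessity in both theorems, and also the last sentence of Theorem 1.

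### Construction of solutions

**Proposition 7.** *Suppose that $Q_1=Q_2=Q_3=0$ near a point $q$.*

*(a) If $v_0$ is a vector field and $N(v_0)$ is non-degenerate at $q$, then some nowhere-zero multiple of $N(v_0)$ solves (2) near $q$.*

*(b) If $N$ vanishes near $q$, $V(q)\neq0$, and $\Pi_q$ is non-singular, then $\Pi$ is framed by solutions of (2) near $q$.*

*Proof.* (a) Near $q$ we have $V\ne0$, and $\sigma=N(v_0)$ is a section of $\Pi$ by (1). Write $V=\rho\wedge\sigma$ with $\rho$ smooth. Then $U_0(v;\sigma)=0$ by (3). Also $U_1(v;\sigma)=U_2(v;\sigma)=0$, because $Q_2=Q_3=0$.

Equation (5) with $k=0$ gives $\Delta_v(\rho,\sigma,\nabla_v\sigma)=0$. By Lemma 5(b),
$$\nabla_v\sigma=\alpha(v)\rho+\beta(v)\sigma+v\mu$$
with smooth $\alpha,\beta,\mu$. Equation (5) with $k=1$, together with (4), now gives
$$0=U_1(v;\nabla_v\sigma)=\alpha(v)\,U_1(v;\rho).$$
By (1), $U_1(v_0;\rho)=1$. So at each point $U_1(\cdot\,;\rho)$ is a non-zero polynomial, and therefore $\alpha=0$. Apply Lemma 6(b) with $r=1$.

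(b) By (3), $U_0$ vanishes on $\Pi$. By (1) and $N=0$, so does $U_1$. Hence (5) gives $U_0(v;\nabla_v\tau)=0$ for every section $\tau$ of $\Pi$.

Choose a frame $\sigma_1,\sigma_2$ of $\Pi$ with $\sigma_1$ non-degenerate. By Lemma 5(b), this frame satisfies the hypotheses of Lemma 6(b) with $r=2$. ∎

### Sufficiency in Theorem 1

If $V$ vanishes near $o$, the structure is projectively flat. Metrics with constant coefficients in flat coordinates realise every $\sigma_0$, and the degree of mobility is $10$ by (F2).

Otherwise define $r\in\{1,2\}$ and a section $\Theta$ of $\Lambda^r(S^2T)$ as follows.

* If $N$ vanishes near $o$, put $r=2$ and $\Theta=V$.
* If not, put $r=1$ and $\Theta=N(v_0)$, where the vector field $v_0$ is chosen so that $(\operatorname{in}_oN)(v_0(o))\ne0$.

Since $o$ has finite type, $\Theta_0=\operatorname{in}_o\Theta$ is a non-zero homogeneous polynomial, say of degree $m$. Condition 2 gives $\Theta_0\wedge\sigma_0=0$. We work in a coordinate ball about $o$, shrinking it when necessary.

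*Step 1: solutions on a dense set.* Choose $u_0$ with $\Theta_0(u_0)\ne0$.

If $r=1$, then $\Theta_0(u_0)$ is a non-zero multiple of $\sigma_0$, and we put $\theta=\Theta$. If $r=2$, then $\Theta_0(u_0)=\rho_0\wedge\sigma_0$ for some $\rho_0$. In this case choose $\lambda\in S^2T^*$ with constant coefficients such that $\lambda(\rho_0)=1$ and $\lambda(\sigma_0)=0$. Put $\theta=\iota_\lambda\Theta$, which lies in $\Pi$ wherever $V\neq0$.

In both cases the Taylor term of degree $3m$ of $\det\theta$ is non-zero at $u_0$. So some partial derivative of $\det\theta$ is nowhere zero near $o$. It follows that the open set $G=\{\det\theta\ne0\}$ is dense near $o$.

By Proposition 7, near each point of $G$ there are $r$ pointwise independent solutions $\sigma$ of (2) with $\Theta\wedge\sigma=0$.

*Step 2: a family of subspaces of $\mathcal E$.* For $e\in\mathcal E_q$, extend $e$ by parallel transport along the coordinate segments issuing from $q$. Let $\sigma_e$ be the first component of the resulting section. Put
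$$\mathcal S_q=\{e\in\mathcal E_q:\ \text{the }(m+2)\text{-jet of }\Theta\wedge\sigma_e\text{ at }q\text{ is zero}\}.$$
These spaces are the kernels of a smooth bundle map, so $\dim\mathcal S_q$ is upper semicontinuous. Step 1 gives $\dim \mathcal S_q\ge r$ on $G$. By density, $\dim \mathcal S_q\ge r$ everywhere near $o$.

*Step 3: the dimension at $o$.* Let $\mathcal P$ be the space of solutions $s(u)=\sigma+u\mu+\kappa u^2$ of the flat equation on $T_o$ such that $\Theta_0(u)\wedge s(u)=0$ for all $u$. We show that $\dim\mathcal P\le r$, arguing as in [E, Lemma 2].

Where $\Theta_0(u)\ne0$, the values $s(u)$ with $s\in\mathcal P$ span a space of dimension at most $r$. Choose a ball in this set on which that dimension takes its maximum $r'$, and on which some $s_1,\dots,s_{r'}\in\mathcal P$ are pointwise independent. On this ball any $s\in\mathcal P$ equals $\sum f_is_i$ with smooth $f_i$. The flat equation gives $\sum df_i(v)s_i=v\nu$ for some vector field $\nu$. By Lemma 5(a), the $f_i$ are constant. Since $s$ is a polynomial, this proves $\dim\mathcal P\le r$.

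Now let $e=(\sigma,\mu,\kappa)\in\mathcal E_o$ be non-zero. Integrating the equations of (F2) along rays gives
$$\operatorname{in}_o\sigma_e=\begin{cases}\sigma&\text{if }\sigma\neq0,\\ u\mu&\text{if }\sigma=0,\ \mu\ne0,\\ \kappa u^2&\text{if }\sigma=0,\ \mu=0.\end{cases}$$
If $e\in\mathcal S_o$, this initial form lies in $\mathcal P$, because its product with $\Theta_0$ is a Taylor term of $\Theta\wedge\sigma_e$ of degree at most $m+2$.

Take a basis $(e_i)$ of $\mathcal S_o$ in echelon form with respect to the three components. The initial forms $\operatorname{in}_o\sigma_{e_i}$ are then linearly independent, so
$$r\le\dim\mathcal S_o\le\dim\mathcal P\le r.$$
Thus $\dim\mathcal S_o=r$, and these initial forms span $\mathcal P$.

The constant $\sigma_0$ belongs to $\mathcal P$. Write it as a combination of the initial forms and set $u=0$. This gives $e\in\mathcal S_o$ with $\sigma_e(o)=\sigma_0$.

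*Step 4: conclusion.* By Steps 2 and 3 and semicontinuity, $\mathcal S$ is a smooth subbundle of rank $r$ near $o$. Over $G$ it is locally framed by parallel sections. So over $G$ it is preserved by the connection and annihilated by the curvature. By continuity, both properties hold throughout a neighbourhood of $o$.

Hence every element of $\mathcal S_o$ extends to a parallel section near $o$. In particular, (2) has a solution with value $\sigma_0$ at $o$. By (F1), a suitable positive constant multiple of this solution gives the required metric.

Finally, any germ of a solution at $o$ is a difference of two non-degenerate ones, as one sees by adding a large multiple of the solution just found. By (8) it satisfies $\Theta\wedge\sigma=0$, so its initial value lies in $\mathcal S_o$. The degree of mobility is therefore $r$. ∎

### Sufficiency in Theorem 2

Let $\sigma\in K_q$ be non-degenerate. By Lemma 5(d), $V(q)=\rho\wedge\sigma$. By (1), $N(v)=U_1(v;\rho)\sigma$ at $q$. So $Q_1$, $Q_2$, $Q_3$, $V\wedge\sigma$ and $N\wedge\sigma$ all vanish at $q$.

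Letting $q$ vary gives condition 1 of Theorem 1. At a regular point we have $\operatorname{in}_oV=V(o)$ and $\operatorname{in}_oN=N(o)$. So taking $q=o$ gives condition 2 for every non-degenerate $\sigma_0\in K_o$. ∎

## 5. Proof of Theorem 3

Use coordinates $(x,y,z)$, and let the index $i$ range over $x,y$. Given a positive function $\varphi$ and a vector field $Y$ on a domain in the $(x,y)$-plane, define $\nabla^Y$ by
$$\Gamma^z_{iz}=\Gamma^z_{zi}=\partial_i\varphi/\varphi,\qquad\Gamma^i_{zz}=Y^i,$$
with all other symbols zero. This connection preserves $\varphi\,dx\wedge dy\wedge dz$.

Its curvature has components $R_{yz}{}^z{}_y=\varphi_{yy}/\varphi$ and $R_{yx}{}^x{}_y=0$ (no summation). Where $W=0$ we have $R_{ab}{}^c{}_d=\delta_a^c\mathrm P_{bd}-\delta_b^c\mathrm P_{ad}$, and both components equal $-\mathrm P_{yy}$. Thus
$$\varphi_{yy}\ne0\quad\Longrightarrow\quad V\ne0. \tag{9}$$

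Let $S$ be a symmetric contravariant 2-tensor on the plane with $\partial_vS=2v\nu$ for a vector field $\nu$. Put $\sigma=S+\varphi^{-2}\partial_z^2$. Then
$$\nabla^Y_i\sigma=\partial_iS,\qquad\nabla^Y_z\sigma=2\big(\varphi^{-2}Y+\varphi^{-1}S(d\varphi,\cdot)\big)\,\partial_z.$$
So $\sigma$ solves (2), with $\mu=2\nu$, provided that
$$Y=\varphi^2\nu-\varphi\,S(d\varphi,\cdot). \tag{10}$$

### Part (a)

The example is an envelope of a one-parameter family of metrisable structures. Work on $\{x>0,\ y>0\}$ with $\varphi=x+y^2$. For $t\ge0$ put
$$\xi_s=(x+s^2)\partial_x+(y-s)\partial_y,\qquad S_t=\partial_x^2+\partial_y^2+\int_0^t\xi_s^2\,ds,\qquad \nu_t=\int_0^t\xi_s\,ds.$$
Since $\partial_v\xi_s=v$, we have $\partial_vS_t=2v\nu_t$. Define $Y_t$ by (10). Then $\sigma_t=S_t+\varphi^{-2}\partial_z^2$ is a positive definite solution of (2) for $\nabla^{Y_t}$. Moreover,
$$\partial_tY_t=\varphi\,\big(\varphi-d\varphi(\xi_t)\big)\,\xi_t=-\varphi\,(y-t)^2\,\xi_t. \tag{11}$$

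Let $Y$ and $\sigma$ be obtained from $Y_t$ and $\sigma_t$ by substituting $t=y$. Explicitly,
$$Y=-(x+y^2)\left[\Big(1+\frac{xy^3}3+\frac{y^5}{30}\Big)\partial_x+\Big(2y+\frac{y^4}4\Big)\partial_y\right].$$
By (11), $Y-Y_t=O((y-t)^3)$. So at each point of the plane $y=t$, the connection $\nabla=\nabla^Y$ has the same 2-jet as $\nabla^{Y_t}$, whose projective class contains a Riemannian Levi-Civita connection.

It follows that $V\wedge\sigma=0$ and $U_0(v;\sigma)=U_1(v;\sigma)=0$ everywhere, and that $Q_1=Q_2=0$. By (9), $V$ vanishes nowhere.

The chain rule gives
$$\nabla_v\sigma=2v\,\nu_t|_{t=y}+dy(v)\,\rho,\qquad\rho=\varphi^2\partial_x^2.$$
Equation (5) with $k=0$ gives $dy(v)U_0(v;\rho)=0$, so $U_0(v;\rho)=0$ for all $v$. By Lemma 5(c), $\rho\in\Pi$. Thus $V=h\,\rho\wedge\sigma$ with $h$ nowhere zero.

Equation (5) with $k=1$ gives $U_2(w;\sigma)=-dy(w)U_1(w;\rho)$. Hence, by (1),
$$Q_3(v,w)=-h\,dy(w)\,U_1(v;\rho)\,U_1(w;\rho).$$

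It remains to show that $U_1(\cdot\,;\rho)$ is non-zero at every point. We have $\nabla_v(\partial_x^2)=2\varphi^{-1}dz(v)\,\partial_x\partial_z$. So (5) and (3) give
$$U_1(v;\partial_x^2)=-2h\varphi^{-1}dz(v)\,\Delta_v(\rho,\sigma,\partial_x\partial_z).$$
Take $v=\partial_y+\partial_z$. Then $\partial_x,\partial_z$ form a basis of $T/v$. The image of $\sigma$ in $S^2(T/v)$ is positive definite, so its $\partial_z^2$ coefficient is non-zero. Therefore $\rho$, $\sigma$ and $\partial_x\partial_z$ are independent in $S^2(T/v)$, and $U_1(v;\rho)\neq0$.

Thus $Q_3$ vanishes nowhere, and $[\nabla]$ is metrisable on no open set.

### Part (b)

Take $\varphi=1+e^{-1/y^2}$, extended by $1$ at $y=0$. Let $c_+=1$ and $c_-=2$, and put $Y=-c_\pm\varphi\varphi'\partial_y$ for $\pm y\ge0$. The connection $\nabla^Y$ is smooth, and all its Christoffel symbols vanish to infinite order along $y=0$.

By (10), on $\{\pm y>0\}$ the tensors
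$$a\,\partial_x^2+c_\pm\partial_y^2+\varphi^{-2}\partial_z^2\qquad(a>0\text{ constant})$$
are positive definite solutions of (2). So the infinite jet at every point comes from a Riemannian metric.

For small $y\ne0$ we have $V\ne0$ by (9). By (F4), the pencil there is spanned by $\partial_x^2$ and $c_\pm\partial_y^2+\varphi^{-2}\partial_z^2$. A non-degenerate solution defined near a point of $\{y=0\}$ would lie in these pencils on both sides. By continuity it would be a multiple of $\partial_x^2$ on $\{y=0\}$, which is a contradiction. ∎

## 6. Proof of Theorem 4

If $d\omega=0$, then $D$ is locally the Levi-Civita connection of a multiple of $g$. Metrisability implies $Q_1=0$. It remains to show that $Q_1=0$ implies $d\omega=0$.

Write $D_aX^b=\nabla_aX^b+\Upsilon_aX^b+\delta_a^b\Upsilon_cX^c$ with $\nabla\epsilon=0$, and put $\tau=g^{-1}$. Then, for some vector field $\mu$,
$$\nabla_v\tau=\alpha(v)\tau+v\mu,\qquad\alpha=-\omega-2\Upsilon.$$
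We have $D\epsilon=-4\Upsilon\otimes\epsilon$ and $D\,\mathrm{vol}_g=\frac32\omega\otimes\mathrm{vol}_g$. So $\frac32\omega+4\Upsilon$ is closed, and $d\alpha=-\frac14d\omega$. By Lemma 6(a),
$$C(\tau)=F\tau,$$
where $F$ is the vector dual to $-\frac14d\omega$. It therefore suffices to show that $C(\tau)=0$ at each point.

This is clear where $V=0$. Elsewhere $V=\rho\wedge\sigma$ with $\rho,\sigma$ independent. Parametrise the smooth complex conic $\tau(p)=0$ by a quadratic polynomial $p(s)$. The vector $\tau p$ annihilates $p$ and $p'$, so it is a non-zero multiple of the cross product $p\times p'$.

The cubic $C(\tau)=F\tau$ vanishes on this conic. By (6),
$$0=\det(p\times p',\rho p,\sigma p)=\rho(p,p)\,\sigma(p,p')-\sigma(p,p)\,\rho(p,p').$$
So the polynomials $\rho(p(s))$ and $\sigma(p(s))$ have zero Wronskian and are linearly dependent. Some non-zero complex combination of $\rho$ and $\sigma$ therefore vanishes on the conic, and so is a multiple of $\tau$. Thus $\tau$ lies in the span of $\rho$ and $\sigma$, and (6) gives $C(\tau)=0$. ∎

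## 7. Geodesically equivalent metrics

Kiosak and Mikeš showed that the degree of mobility of a three-dimensional metric is $1$, $2$ or $10$ (see [E, Theorem 3]). Theorem 1 gives a curvature test for the value $2$. Write $R_v=R(\cdot,v)v$ and $R'_v=(\nabla_vR)(\cdot,v)v$.

**Corollary 8.** *Let $g$ be a three-dimensional metric of any signature whose trace-free Ricci tensor does not vanish to infinite order at $o$. Near $o$ there is a metric with the same geodesics as $g$, other than a constant multiple of $g$, if and only if $[R_v,R'_v]=0$ for all tangent vectors $v$ near $o$.*

*Proof.* Use the Levi-Civita connection and write $V=\rho\wedge g^{-1}$. By (F4), $V$ has non-zero Taylor series at $o$. If $N$ vanishes near $o$, Theorem 1 gives degree of mobility $2$.

Conversely, let $\sigma$ be a non-degenerate solution of (2) that is not a constant multiple of $g^{-1}$. By Lemma 5(a) and (F2), it is not proportional to $g^{-1}$ on any open set. So (8) forces $N=0$.

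By (7), it remains to identify the condition $U_1(v;\rho)=0$. By continuity we may take $v$ non-null. After complexifying and rescaling, take $v=e_3$ in an oriented orthonormal basis.

On $v^\perp$, the operators $J_0$ and $J_1$ are the trace-free parts of $R_v$ and $R'_v$, and $\epsilon_v$ is rotation through a right angle. By (3), $J_0=-\frac12\rho^\circ$, where $\rho^\circ$ is the trace-free part of $\rho$ on $v^\perp$. Hence
$$U_1(v;\rho)=2\operatorname{tr}(\epsilon_vJ_1\rho)=\operatorname{tr}(\epsilon_v[J_1,\rho^\circ])=2\operatorname{tr}(\epsilon_v[R_v,R_v']).$$
The last commutator kills $v$ and is skew on $v^\perp$, so it is a multiple of $\epsilon_v$. It therefore vanishes exactly when $U_1(v;\rho)$ does. ∎

The commutator condition is the one studied by Berndt and Vanhecke in their theory of Riemannian $\mathfrak P$-spaces [BV]. In Riemannian signature and at generic points, the corollary agrees with a comparison of their three-dimensional classification with Levi-Civita's normal forms.

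## References

[BDE] R. Bryant, M. Dunajski, M. Eastwood, *Metrisability of two-dimensional projective structures*, J. Differential Geom. 83 (2009), 465–499.

[BV] J. Berndt, L. Vanhecke, *Two natural generalizations of locally symmetric spaces*, Differential Geom. Appl. 2 (1992), 57–80.

[D] J. Douglas, *Solution of the inverse problem of the calculus of variations*, Trans. Amer. Math. Soc. 50 (1941), 71–128.

[DE] M. Dunajski, M. Eastwood, *Metrisability of three-dimensional path geometries*, Eur. J. Math. 2 (2016); arXiv:1408.2170.

[E] M. Eastwood, *Metrisability of three-dimensional projective structures*, arXiv:1712.06191.

[EM] M. Eastwood, V. S. Matveev, *Metric connections in projective differential geometry*, IMA Vol. Math. Appl. 144, Springer, 2008; arXiv:0806.3998.

[Ma] O. Makhmali, *Weyl metrizability of 3-dimensional projective structures and CR submanifolds*, arXiv:2501.07460.

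[Mi] J. Mikeš, *Geodesic mappings of affine-connected and Riemannian spaces*, J. Math. Sci. 78 (1996), 311–333.

[MT] V. S. Matveev, A. Trautman, *A criterion for compatibility of conformal and projective structures*, Comm. Math. Phys. 329 (2014), 821–825.

[N] P. Nurowski, *Projective vs metric structures*, J. Geom. Phys. 62 (2012); arXiv:1003.1469.
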